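\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\setlist{noitemsep}

\newcommand{\ch}{\mathrm{CH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\oone}{{\omega_1}}
\newcommand{\pstarc}{(\star_c)_{\omega_1}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{A homogeneous iteration for the club $P$-ideal dichotomy with $\ch$}
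\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $\ch$ is consistent with the antidiamond principle
$\pstarc$: \emph{for each $P$-ideal on $\oone$, either all countable subsets of
some club belong to the ideal, or some stationary set is orthogonal to it}. The
model is obtained by repeating a single forcing notion, defined without
parameters, $\omega_2$ times. This iteration is homogeneous, and we use its
homogeneity to prove directly that it adds no reals.
\end{abstract}

\section{Introduction}

There is no single way to maximize the $\Pi_2$ theory of
$(H_{\aleph_2},\in,\mathrm{NS})$ subject to the Continuum Hypothesis:
\citet{ALM} found two $\Pi_2$ sentences, each forceable with $\ch$ given large
cardinals, whose conjunction refutes $\ch$. Strong principles therefore have to
be examined one at a time. The $P$-ideal dichotomy of \citet{AT} is a central
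example of one that is compatible with $\ch$. Our subject is its club version,
due to Eisworth.

\begin{description}
\item[$\pstarc$] If a family $\mathcal H$ of countable subsets of $\oone$ is
closed under subsets and $\sigma$-directed under $\subseteq^*$, then either
\begin{enumerate}[label=(\arabic*)]
\item some club subset of $\oone$ is locally in $\mathcal H$, or
\item some stationary subset of $\oone$ is orthogonal to $\mathcal H$.
\end{enumerate}
\end{description}
Here a set is \emph{locally in} $\mathcal H$ if all its countable subsets belong
to $\mathcal H$, and \emph{orthogonal to} $\mathcal H$ if it meets each member
of $\mathcal H$ in a finite set. The consistency of this principle with $\ch$
was asked in \citet[Question~2.17]{Sh666}, and is the main theorem of
\citet{Hir}. We prove it in the following form.

\begin{thm}\label{main}
Assume $\ch$. There is a proper $\aleph_2$-cc forcing notion that adds no
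countable sequences of ordinals and forces $\pstarc$. Hence $\pstarc+\ch$ is
consistent relative to $\zfc$.
\end{thm}

A single ideal is easy to handle. The difficulty is to avoid adding reals at
limit stages. The principle refutes club guessing, so the iterands cannot all be
$\alpha$-proper for every $\alpha<\oone$. One then faces Shelah's ``disjoint
clubs'' obstacle: different outcomes of the iteration need not be generic over
the same countable models \citep[\S2]{GS}. Hirschorn's argument, the only
earlier one we know of, uses Shelah's parameterized properness. It builds the
parameter along with the iteration, by means of absoluteness and commutativity
theorems for coded iterations (but see remark~\ref{products}).

We remove the obstacle by symmetry. Our iterand $\Q$ treats all $P$-ideals at
once, so it needs no parameters and no bookkeeping. Moreover a $\Q$-generic
object stays generic when a countable part of it is overwritten by a condition.
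Consequently one generic extension contains generic filters through \emph{every}
condition of the iteration, all generating the same model. We call these
\emph{twins}. Finitely many twins can be dealt with simultaneously because they
live in one model, and a version of the usual proof of preservation of
properness transfers this to filters over countable submodels. From iteration
theory we quote only the standard facts of section~\ref{sec:iter}. No theorem on
iterating without adding reals is assumed, and no result of \citet{Hir}.

Several ingredients are borrowed. Promises go back to Shelah, and
lemma~\ref{density} is a form of the density argument of \citet{AT}.
\citet{ENS} treat many $P$-ideals with one forcing notion. From \citet{Hir} we
take the way conditions are closed off at $\oone\cap M$, and the idea of
disposing of an ideal by forcing a stationary set inside another one. Expressing
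completeness by elementary embeddings, as in lemma~\ref{fusion}, is close to the
formulation of \citet{Moore}. Lemma~\ref{homog} is the countable support form of
a familiar argument, cf.\ \citet{DF}. The use of a finite chain of models and
finitely many possible generic filters in lemma~\ref{key} is modelled on
\citet[Ch.~XVIII, \S2]{PIF} and \citet{GS}. What is new is the use of twins in
place of proper products or properness parameters.

\subsection{Terminology}

A \emph{$P$-ideal} is an ideal of countable subsets of $\oone$ that contains the
finite sets and is $\sigma$-directed under $\subseteq^*$, inclusion modulo
finite. We write $q\ge p$ when $q$ extends $p$. The \emph{cone} above $p$ is the
set of its extensions, and a \emph{bound} of a set of conditions is a common
extension. A forcing notion is \emph{distributive} if it adds no countable
sequences of ground model sets. The value of a name $\tau$ under $G$ is
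$\tau[G]$.

A \emph{model} is a countable $M\prec H_\chi$, where $\chi$ is a sufficiently
large regular cardinal. For $P\in M$, $\Gen(M,P)$ is the set of filters on
$P\cap M$ meeting every dense subset of $P$ that belongs to $M$.

\section{Countable Support Iterations}\label{sec:iter}

When forming an iteration we give each iterand its separative quasi order, which
does not change the generic filters. Then each $P_\xi$ is separative, so $q$
bounds $h\subseteq P_\xi$ iff $q$ forces $h\subseteq\dot G_\xi$. In particular,
a generic filter contains a bound of each of its subsets that lies in the ground
model. We regard $P_\alpha$ as a subset of $P_\beta$ when $\alpha\le\beta$.

For the following see \citet[Ch.~III, \S3]{PIF}, \citet[\S2]{Ab} and
\citet[\S5]{Ba}.

\begin{fact}\label{proper}
Let $(P_\xi:\xi\le\beta)$ be a countable support iteration of proper forcing
notions, and let $\alpha\le\beta$. Then $P_\beta$ is proper, and:
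\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that a model $N$ contains $\alpha$ and the iteration, and that $q$
is $(N,P_\alpha)$-generic and forces $\dot p\in P_\beta\cap N$ and
$\dot p\res\alpha\in\dot G_\alpha$. Then some $(N,P_\beta)$-generic $q'$ with
$q'\res\alpha=q$ forces $\dot p\in\dot G_\beta$.
\item In $V[G_\alpha]$, the quotient
$P_\beta/G_\alpha=\{p\in P_\beta:p\res\alpha\in G_\alpha\}$ is proper. It has
the same Boolean completion as the countable support iteration of the remaining
iterands, computed in $V[G_\alpha]$.
\end{enumerate}
\end{fact}

\begin{fact}[{\citealp[Ch.~VIII, Lemma~2.4]{PIF}}]\label{pic}
Under $\ch$, a countable support iteration of length $\omega_2$ of forcing
notions with the $\aleph_2$-pic has the $\aleph_2$-cc.
\end{fact}

Of the $\aleph_2$-pic we need only a sufficient condition, which is immediate
from its definition. A forcing notion $Q$ has it provided that, for every
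isomorphism $\sigma:M\to M'$ of models containing $Q$ with $\sigma(Q)=Q$, each
$p\in Q\cap M$ belongs to some $e\in\Gen(M,Q)$ such that $e\cup\sigma[e]$ has a
bound.

\section{The Forcing Notion}\label{sec:Q}

This section is carried out in $\zfc$. Let $\bS$ be the set of $P$-ideals with
no stationary orthogonal set, and let
\[
\bC=\{\I\in\bS:\I\cap\J\in\bS\text{ for all }\J\in\bS\}.
\]
By induction on $n$,
\begin{equation}\label{filter}
\J\cap\I_1\cap\dots\cap\I_n\in\bS\qquad\text{for }\J\in\bS\text{ and }
\I_1,\dots,\I_n\in\bC.
\end{equation}
We shall add a club locally in each member of $\bC$, and a stationary set
locally in each member of $\bS$.

\subsection{Conditions}

For $x\subseteq\bS\times\oone$ put $x(\I)=\{\alpha:(\I,\alpha)\in x\}$, and for
$u\subseteq\bS$ put $x\res u=x\cap(u\times\oone)$. Let $\Sigma$ be the ideal of
countable $x\subseteq\bS\times\oone$ with $x(\I)\in\I$ for all $\I\in\bS$. A
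\emph{rectangle} is a set $d\times\gamma$ with $d\subseteq\bS$ countable and
$\gamma<\oone$.

\begin{defn}\label{promise}
A \emph{promise} is a nonempty $U\subseteq\Sigma$, closed under subsets, such
that
\begin{enumerate}[label=(\roman*)]
\item for some finite $u\subseteq\bS$, called a \emph{support} of $U$, a set
$x\in\Sigma$ is in $U$ iff $x\res u$ is;
\item for all $x\in U$ and $y\in\Sigma$ there is a finite $s$ with
$x\cup(y\setminus s)\in U$.
\end{enumerate}
Put $U/a=\{x\in\Sigma:a\cup x\in U\}$. This is a promise if $a\in U$, and is
empty otherwise.
\end{defn}

\begin{defn}
$\Q$ consists of the triples $p=(R_p,x_p,\UU_p)$ such that
\begin{enumerate}[label=(\roman*)]
\item $R_p$ is a rectangle, $x_p\in\Sigma$ and $x_p\subseteq R_p$;
\item $x_p(\I)$ is closed in $\oone$ for all $\I\in\bC$;
\item $\UU_p$ is a countable set of promises.
\end{enumerate}
We let $q\ge p$ if $R_q\supseteq R_p$, $x_q\cap R_p=x_p$, and
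$U/(x_q\setminus x_p)\in\UU_q$ for all $U\in\UU_p$.
\end{defn}

Thus $q\ge p$ implies $x_q\setminus x_p\in U$ for all $U\in\UU_p$. Promises
restrict only what is added later, so any condition can be extended by enlarging
its rectangle or by adding countably many promises. For generic $g\subseteq\Q$
put $X_g=\bigcup_{p\in g}x_p$. Then $X_g\cap R_p=x_p$ for $p\in g$, so by
density $X_g\cap R\in\Sigma$ for every rectangle $R$.

\begin{lem}\label{swap}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $p,r\in\Q$, let $R$ be the least rectangle including $R_p\cup R_r$
and let $\UU=\UU_p\cup\UU_r$. The cones above $(R,x_p,\UU)\ge p$ and
$(R,x_r,\UU)\ge r$ are isomorphic.
\item If $g\subseteq\Q$ is generic, $r\in\Q$ and $R$ is a rectangle, then there
is a generic $g'\ni r$ with $V[g']=V[g]$ and
$X_{g'}\subseteq x_r\cup(X_g\setminus R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The isomorphism in (a) is $q\mapsto(R_q,\,x_r\cup(x_q\setminus R),\,\UU_q)$. For
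(b), choose $p\in g$ with $R_p\supseteq R\cup R_r$ and $\UU_p\supseteq\UU_r$.
The first cone in (a) is then the cone above $p$. Let $g'$ be generated by the
image of the part of $g$ in this cone.
\end{proof}

\subsection{Generic conditions}

\begin{defn}
Let $u\subseteq\bS$ be finite. A sequence $(r_l:l<\omega)$ of extensions of
$r\in\Q$ \emph{converges to $r$ on $u$} if the union of the sets
$(x_{r_l}\setminus x_r)\res u$ is in $\Sigma$, and each point lies in these sets
for only finitely many $l$.

A set $D\subseteq\Q\cap M$ is \emph{thick over} the model $M$ if, for all
$r\in\Q\cap M$ and finite $u\subseteq\bS\cap M$, there is in $M$ a sequence of
members of $D$ converging to $r$ on $u$. We do not require $D$ to be definable
in $M$.
\end{defn}

\begin{lem}\label{density}
If $D\in M$ is dense in $\Q$, then $D\cap M$ is thick over $M$.
\end{lem}

\begin{proof}
Fix $r$ and $u$. By elementarity it is enough to find in $V$ a sequence from $D$
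converging to $r$ on $u$. Let $\Sigma_u=\{y\res u:y\in\Sigma\}$, which is
$\sigma$-directed under $\subseteq^*$, and let
\[
A=\{(x_q\setminus x_r)\res u:q\in D,\ q\ge r\}.
\]
Suppose that for some $y\in\Sigma_u$, every cofinite subset of $y$ includes a
member of $A$. Applying this to a decreasing sequence of cofinite subsets with
empty intersection gives the required sequence.

Otherwise each $y\in\Sigma_u$ has a cofinite subset $y^-$ including no member of
$A$. Let $U$ be the set of $x\in\Sigma$ for which
$\{y\in\Sigma_u:x\res u\subseteq y^-\}$ is cofinal in $(\Sigma_u,\subseteq^*)$.
Then $U\cap A=\emptyset$. We claim that $U$ is a promise; only clause (ii) needs
proof. Let $x\in U$ and $z\in\Sigma$. Cofinally many $y$ satisfy both
$x\res u\subseteq y^-$ and $z\res u\subseteq^*y$. By $\sigma$-directedness, one
of the countably many possible values $s$ of the finite set
$(z\res u)\setminus y^-$ is taken for cofinally many of these $y$. Hence
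$x\cup(z\setminus s)\in U$.

Now $(R_r,x_r,\UU_r\cup\{U\})$ has an extension $q\in D$, and
$(x_q\setminus x_r)\res u\in U\cap A$, a contradiction.
\end{proof}

\begin{lem}\label{fusion}
Let $M$ be a model, $\delta=\oone\cap M$, $p\in\Q\cap M$ and $\J\in\bS\cap M$.
Let $\mathcal D$ be a countable family of sets thick over $M$, and let
$\sigma_0,\dots,\sigma_{m-1}:M\to H_\chi$ be elementary embeddings, with
$\sigma_0$ the inclusion. Then there is an $e\in\Gen(M,\Q)$, containing $p$ and
meeting every member of $\mathcal D$, such that $\bigcup_{i<m}\sigma_i[e]$ has a
bound $q$ with $\delta\in x_q(\J)$.
\end{lem}

\begin{proof}
Write $d=\bS\cap M$. Each $\sigma_i$ fixes the countable ordinals, and the
countable subsets of $\oone$, that lie in $M$. Hence
$\sigma_i(\I)\cap M=\I\cap M$ for $\I\in d$, and by elementarity of $M$,
\begin{equation}\label{overlap}
\sigma_i(\I)=\sigma_j(\I')\quad\text{implies}\quad\I=\I'
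\qquad(\I,\I'\in d).
\end{equation}
For $x\subseteq d\times\oone$ put
$x^i=\{(\sigma_i(\I),\alpha):(\I,\alpha)\in x\}$. This equals $\sigma_i(x)$ when
$x$ is a countable member of $M$.

For $\I\in d$, each $P$-ideal $\sigma_i(\I)$ has a member almost including every
set in $\I\cap M$. Intersecting these over $i<m$, we obtain
$y\subseteq d\times\delta$ such that $y^i\in\Sigma$ for all $i$, and
$a\subseteq^*y(\I)$ whenever $\I\in d$ and $a\in\I\cap M$. Let
$t=((\bC\cap M)\cup\{\J\})\times\{\delta\}$. We claim that each promise
$U\in M$ has a finite set $s(U)$ with
\begin{equation}\label{safe}
\bigl(t\cup(y\setminus s(U))\bigr)^i\in\sigma_i(U)\qquad\text{for all }i<m.
\end{equation}
Take a support $u\in M$ of $U$ and put $v=u\cap(\bC\cup\{\J\})$. The set
$Z=\{\alpha:v\times\{\alpha\}\notin U\}$ is orthogonal to the ideal
$\bigcap(v\cup\{\J\})$. Indeed, if $a$ is in this ideal then
$v\times a\in\Sigma$, so a cofinite subset of $v\times a$ is in $U$, and
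$a\cap Z$ is finite. By~\eqref{filter}, some club $C\in M$ is disjoint from $Z$.
Since $C\cap\delta\subseteq\sigma_i(C)$, we have $\delta\in\sigma_i(C)$.
Therefore $\sigma_i(v)\times\{\delta\}\in\sigma_i(U)$, that is,
$t^i\in\sigma_i(U)$. Now \eqref{safe} follows from
definition~\ref{promise}(ii).

Let $(D_n:n<\omega)$ list $\mathcal D$ together with the sets $D\cap M$ for
dense $D\in M$. All of these are thick, by lemma~\ref{density}. Let
$(\I_n:n<\omega)$ list $d$. List all pairs consisting of a natural number and a
promise in $M$ as $(k_n,U_n)$, with $k_n\le n$. We define conditions
$p=p_0\le p_1\le\cdots$ in $M$, writing $x_n=x_{p_n}$, and increasing sequences
of finite sets $u_n\subseteq d$ and $s_n$.

Given $p_n$, let $W_n$ be the promise $U_n/(x_n\setminus x_{k_n})$ if
$U_n\in\UU_{p_{k_n}}$, and let $W_n=\Sigma$ otherwise. Choose $u_n$ containing
$\I_n$ and including a support of $W_n$, and choose $s_n\supseteq s(W_n)$. Take
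a sequence $(r_l)\in M$ from $D_n$ converging to $p_n$ on $u_n$. The union of
the sets $(x_{r_l}\setminus x_n)\res u_n$ is in $\Sigma\cap M$ and has only
finitely many nonempty sections, so it is almost included in $y\setminus s_n$.
Thus for large $l$ the condition $p_{n+1}=r_l$ satisfies
$(x_{n+1}\setminus x_n)\res u_n\subseteq y\setminus s_n$.

Let $e$ be generated by the $p_n$, and let $x=t\cup\bigcup_nx_n$. Then
\begin{equation}\label{tail}
(x\setminus x_n)\res u_n\subseteq t\cup(y\setminus s_n)\qquad\text{for all }n.
\end{equation}
In particular $x(\I_n)\subseteq x_n(\I_n)\cup y(\I_n)\cup\{\delta\}$, so every
$x^i$ is in $\Sigma$. By genericity the rectangles $R_{p_n}$ exhaust
$d\times\delta$. Hence for $\I\in\bC\cap M$ the set $x(\I)$ is closed below
$\delta$, and its maximum is $\delta$. By \eqref{safe} and~\eqref{tail},
$(x\setminus x_n)^i\in\sigma_i(W_n)$ for all $n$, and therefore
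\begin{equation}\label{kept}
(x\setminus x_k)^i\in\sigma_i(U)\qquad\text{for all }i<m,\ k<\omega\text{ and }
U\in\UU_{p_k}.
\end{equation}

Put $x_q=\bigcup_ix^i$ and $R_q=\bigl(\bigcup_i\sigma_i[d]\bigr)\times(\delta+1)$.
By~\eqref{overlap}, $x_q\res\sigma_i[d]=x^i$. So $x_q\in\Sigma$, and its
sections at members of $\bC$ are closed. Each promise $\sigma_i(U)$
in~\eqref{kept} has a support inside $\sigma_i[d]$, so
\[
\UU_q=\{\sigma_i(U)/(x_q\setminus x_k^i):i<m,\ k<\omega,\ U\in\UU_{p_k}\}
\]
consists of promises. Thus $q$ is a condition extending every $\sigma_i(p_k)$.
\end{proof}

\begin{cor}\label{onestep}
$\Q$ is proper, distributive and has the $\aleph_2$-pic. It forces that every
ground model $P$-ideal has a club locally in it or a stationary set orthogonal
to it.
\end{cor}

\begin{proof}
The first sentence follows from lemma~\ref{fusion} with $m=1$ and $m=2$. Let
$\J\in\bS$ and let $S$ be stationary. Given a condition and a name for a club,
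apply the lemma to a model containing these and $\J$, with $\delta\in S$. This
shows that $S\cap X_g(\J)$ is stationary in $V[g]$. Also $X_g(\J)$ is locally in
$\J$.

Now let $\I$ be a ground model $P$-ideal. If $\I\in\bC$, then $X_g(\I)$ is a
club locally in $\I$. If $\I\notin\bS$, a stationary set orthogonal to it stays
stationary. Otherwise there are $\J\in\bS$ and a stationary $S$ orthogonal to
$\I\cap\J$, and then the stationary set $S\cap X_g(\J)$ is orthogonal to $\I$.
\end{proof}

\section{Unavoidable sets}\label{sec:twins}

Let $(P_\xi:\xi\le\omega_2)$ be the countable support iteration in which each
iterand is $\Q$ as defined in the extension by $P_\xi$. Throughout,
$G\subseteq P_{\omega_2}$ is generic and $G_\xi=G\cap P_\xi$. A filter on
$P_\xi$, or on its intersection with a model, is said to have \emph{level}
$\xi$. The sets $\Gen(M,P_\xi)$ are always computed in $V$.

\subsection{Twins}

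\begin{lem}\label{homog}
Any $p,r\in P_\beta$ have extensions $p',r'$ whose cones are isomorphic.
\end{lem}

\begin{proof}
We identify equivalent conditions. By recursion on $\xi\le\beta$ we define
$p'\res\xi$, $r'\res\xi$ and isomorphisms $\pi_\xi$ between their cones,
commuting with restriction. The map $\pi_\xi$ carries each generic
$K\ni p'\res\xi$ to a generic $K'\ni r'\res\xi$ with $V[K']=V[K]$. As $\Q$ is
defined without parameters, $p(\xi)[K]$ and $r(\xi)[K']$ belong to the same
poset. Lemma~\ref{swap}(a) gives extensions of them and an isomorphism $\phi$ of
the cones above these. Choose names so that these extensions are $p'(\xi)[K]$
and $r'(\xi)[K']$, and define $\pi_{\xi+1}$ by
\[
\pi_{\xi+1}(s)(\xi)[K']=\phi(s(\xi)[K]).
\]
If $\xi$ is outside the supports of $p$ and $r$, both extensions are trivial and
$\phi$ is the identity. So supports change only within a fixed countable set,
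and the recursion passes through limit stages.
\end{proof}

\begin{defn}
In $V[G]$, a \emph{twin} of level $\xi$ is a $V$-generic filter
$T\subseteq P_\xi$ with $V[T]=V[G_\xi]$.
\end{defn}

\begin{lem}\label{twin}
Let $\alpha\le\beta$, let $T$ be a twin of level $\alpha$, and let
$p\in P_\beta$ with $p\res\alpha\in T$. Then some twin of level $\beta$ includes
$T\cup\{p\}$.
\end{lem}

\begin{proof}
Let $W=V[T]=V[G_\alpha]$. By fact~\ref{proper}(b), both $P_\beta/T$ and
$P_\beta/G_\alpha$ have the same completion as $P^*$, the iteration of $\Q$ of
length $\operatorname{otp}(\beta\setminus\alpha)$ defined in $W$. So
$V[G_\beta]$ is a $P^*$-extension of $W$. By lemma~\ref{homog} in $W$ and
density, each condition of $P^*$ lies in a $W$-generic filter $K$ with
$W[K]=V[G_\beta]$. Apply this to a condition forcing $p$ into the corresponding
generic filter on $P_\beta/T$. That filter is the required twin.
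\end{proof}

\subsection{Coherent tuples}

A \emph{tuple} is a finite sequence $\vec H=(H_i:i<m)$ of filters, of any
levels $\xi_i$. We write $\vec a\in\vec H$ if $a_i\in H_i$ for all $i$. The
tuple \emph{meets} $A\subseteq\prod_iP_{\xi_i}$ if some $\vec a\in\vec H$ is in
$A$.

\begin{defn}
A set $A\subseteq\prod_{i<m}P_{\xi_i}$ in $V$ is \emph{unavoidable} if it is
forced that every tuple of twins of levels $\xi_0,\dots,\xi_{m-1}$ meets $A$.
From now on, models in $V$ are assumed to contain the iteration and the family
of unavoidable sets. A tuple $\vec H$ with $\xi_i\in N$ and
$H_i\in\Gen(N,P_{\xi_i})$ is \emph{coherent over} the model $N$ if it meets
every unavoidable subset of $\prod_iP_{\xi_i}$ that belongs to $N$.
\end{defn}

It is enough to meet the unavoidable sets that are open, i.e.\ closed under
coordinatewise extension.

\begin{prop}\label{basic}
\begin{enumerate}[label=\textup{(\alph*)}]
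\item A single member of $\Gen(N,P_\xi)$ is coherent over $N$. Repeating an
entry of a coherent tuple leaves it coherent.
\item Let $\vec H$ be coherent over $N$, $\vec s\in\vec H$ and $B\in N$. If it
is forced that every tuple of twins of the same levels containing $\vec s$ meets
$B$, then $\vec H$ meets $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An unavoidable subset of $P_\xi$ is predense, because $G_\xi$ is a twin. If
$A$ is open and unavoidable for the tuple with entry $i$ repeated, then
$\{\vec a:\vec a\cat a_i\in A\}$ is unavoidable.

(b) The set
$B\cup\{\vec a:\text{some $a_i$ is incompatible with }s_i\}$ is unavoidable.
\end{proof}

\begin{remark}\label{products}
Coherence replaces genericity for the product, which is too much to ask of
forcing notions of this kind. Under $\diamondsuit$ there are $\I,\J\in\bS$ with
only finite sets in common \citep[\S1]{Hir}. Consider the posets $\mathcal R(\I)$
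and $\mathcal R(\J)$ of that paper, which add sets locally in $\I$ and $\J$. Any
pair of their conditions can both be extended by the point $\oone\cap M$, for any
model $M$ containing them and the ideals. In the product, the intersection of
the two generic sets is therefore cofinal in $\omega_1^V$ and has order type
$\omega$. So the product collapses $\aleph_1$, although the two step iteration
is proper. This conflicts with the identification of the two in
\citet[\S4.2]{Hir}. Nothing below depends on this remark.
\end{remark}

Given $N$ and a coherent $\vec H$, call $q\in P_\alpha$ \emph{$\vec H$-generic}
if it forces that $\vec H\cat(\dot G_\alpha\cap N)$ is coherent over $N$. Such a
condition is in particular $(N,P_\alpha)$-generic. The next lemma is
fact~\ref{proper}(a) for this stronger notion.

\begin{lem}\label{extend}
Suppose that $P_\zeta$ is distributive, that $\vec H$ is coherent over $N$ with
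levels at most $\zeta$, and that $\alpha\le\beta\le\zeta$ with
$\alpha,\beta\in N$. Let $q\in P_\alpha$ be $\vec H$-generic and force
$\dot p\in P_\beta\cap N$ and $\dot p\res\alpha\in\dot G_\alpha$. Then some
$\vec H$-generic $q'\in P_\beta$ with $q'\res\alpha=q$ forces
$\dot p\in\dot G_\beta$.
\end{lem}

\begin{proof}
We use induction on $\beta$, and may assume $\alpha<\beta$. Let $\mathcal A$ be
the countable family of open unavoidable sets in $N$ whose levels are those of
$\vec H$ followed by $\beta$. For $A\in\mathcal A$ put
\[
A^*=\{s\in P_\beta\cap N:\vec a\cat s\in A\text{ for some }\vec a\in\vec H\}.
\]
For $q'$ to be $\vec H$-generic, it suffices that it force $\dot G_\beta$ to meet
every $A^*$. This includes genericity over $N$, since requiring the last
coordinate to lie in a given dense open set defines an unavoidable set.

\smallskip\noindent\emph{Successor case.} By the induction hypothesis we may
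assume $\beta=\alpha+1$. Let $K\subseteq P_\alpha$ be generic with $q\in K$. We
show that in $V[K]$ each set
\[
D_A=\{s(\alpha)[K]:s\in A^*,\ s\res\alpha\in K\}\qquad(A\in\mathcal A)
\]
is thick over $N[K]$. Then lemma~\ref{fusion} gives a condition extending
$\dot p[K](\alpha)[K]$ and a member of each $D_A$, and we let $q'(\alpha)$ name
it.

Fix $A$, and $P_\alpha$-names $\dot r,\dot u\in N$ for a condition of $\Q$ and a
finite subset of $\bS$. Let $B\in N$ be the set of all $\vec a\cat s$, with
$s\in P_\alpha$, for which there is a sequence of names $(\dot r_l:l<\omega)$
such that
\begin{equation}\label{witness}
\vec a\cat(s,\dot r_l)\in A\text{ for all }l,\quad\text{and}\quad
s\Vdash(\dot r_l)\text{ converges to $\dot r$ on }\dot u.
\end{equation}
It is enough to prove that $B$ is unavoidable. For then $\vec H\cat(K\cap N)$
meets $B$, a witnessing sequence can be found in $N$, and its value under $K$ is
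a sequence in $N[K]$ of members of $D_A$ converging to $\dot r[K]$ on
$\dot u[K]$.

So let $\vec T\cat T$ be a tuple of twins of the appropriate levels, and work in
$V[G_\zeta]$. Put $r=\dot r[T]$ and $u=\dot u[T]$. The filter $g$ added by $G$
at stage $\alpha$ is $\Q$-generic over $V[G_\alpha]=V[T]$. We define countable
ordinals $0=\gamma_0<\gamma_1<\cdots$. Given $\gamma_l$, lemma~\ref{swap}(b)
provides a generic $g_l\ni r$ with $V[T][g_l]=V[G_\beta]$ and
\[
X_{g_l}\subseteq x_r\cup\bigl(X_g\setminus(u\times\gamma_l)\bigr).
\]
Then $T*g_l$ is a twin, so $\vec T\cat(T*g_l)$ contains some
$\vec a_l\cat(s_l,\dot r_l)\in A$. Since $A$ is open, we may assume that
$r_l=\dot r_l[T]$ extends $r$ in $\Q$. Choose $\gamma_{l+1}$ above all ordinals
occurring in $x_{r_l}$. Then
\[
(x_{r_l}\setminus x_r)\res u\subseteq
X_g\cap\bigl(u\times[\gamma_l,\gamma_{l+1})\bigr).
\]
These sets are pairwise disjoint, and they lie in
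$X_g\cap(u\times\sup_l\gamma_l)$, which belongs to the ideal $\Sigma$ of $V[T]$.
By distributivity the sequence $(\vec a_l,s_l,\dot r_l:l<\omega)$ is in $V$.
Hence $(r_l)$ converges to $r$ on $u$ in $V[T]$. Choose $\vec a\in\vec T$
bounding the $\vec a_l$ coordinatewise, and $s\in T$ bounding the $s_l$ and
forcing this convergence. Then \eqref{witness} holds, so $\vec T\cat T$ meets
$B$.

\smallskip\noindent\emph{Limit case.} Let $\alpha=\alpha_0<\alpha_1<\cdots$ be
cofinal in $N\cap\beta$, and let $(A_n:n<\omega)$ list $\mathcal A$. Starting
from $q_0=q$ and $\dot p_0=\dot p$, we define $\vec H$-generic
$q_n\in P_{\alpha_n}$ and $P_{\alpha_n}$-names $\dot p_n$ such that $q_n$ forces
$\dot p_n\in P_\beta\cap N$ and $\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$.

Let $K\subseteq P_{\alpha_n}$ be generic with $q_n\in K$, and put
$p_n=\dot p_n[K]$. Consider the set
\[
B=\{\vec a\cat(s\res\alpha_n):s\ge p_n,\ \vec a\cat s\in A_n\}\in N.
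\]
Every tuple of twins $\vec T\cat T$ with $p_n\res\alpha_n\in T$ meets $B$,
because by lemma~\ref{twin} we can extend $T$ to a twin of level $\beta$
containing $p_n$. By proposition~\ref{basic}(b), $\vec H\cat(K\cap N)$ meets
$B$. So there is $p_{n+1}\ge p_n$ in $A_n^*$ with $p_{n+1}\res\alpha_n\in K$.
Let $\dot p_{n+1}$ name it. The induction hypothesis, applied to $q_n$ and
$\dot p_{n+1}\res\alpha_{n+1}$, gives $q_{n+1}$ with
$q_{n+1}\res\alpha_n=q_n$.

Let $q'\in P_\beta$ be the union of the $q_n$. It forces
$\dot p_n\res\alpha_k\in\dot G_{\alpha_k}$ for all $k\ge n$. Any extension of
$q'$ deciding $\dot p_n$ therefore extends the decided value, whose support lies
in $N\cap\beta$. Thus $q'$ forces every $\dot p_n$ into $\dot G_\beta$.
\end{proof}

\begin{cor}\label{step}
Let $\zeta,N,\vec H,\alpha,\beta$ be as in lemma~\ref{extend}, and let $N'$ be a
model containing $N$ and $\vec H$. Suppose that $\Gamma\in\Gen(N',P_\alpha)$,
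that $\Gamma\cap N$ is an entry of $\vec H$, and that $c\in P_\beta\cap N$ with
$c\res\alpha\in\Gamma$. Then $N'$ contains some $H'\in\Gen(N,P_\beta)$ and a
bound $b$ of $H'$ such that $c\in H'$, $b\res\alpha\in\Gamma$, and
$\vec H\cat H'$ is coherent over $N$.
\end{cor}

\begin{proof}
Let $H=\Gamma\cap N$, which belongs to $N'$. Every bound $q\in P_\alpha$ of $H$
is $\vec H$-generic, by proposition~\ref{basic}(a). Apply lemma~\ref{extend} to
$q$ and $c$, and extend the result to a condition $b$ deciding the value $H'$ of
$\dot G_\beta\cap N$. Then $b\res\alpha\ge q$, $b$ bounds $H'$, $c\in H'$, and
$\vec H\cat H'$ is coherent.

Let $E$ be the set of all $b\res\alpha$, for pairs $(b,H')$ with the last three
properties. Then $E$, together with the conditions incompatible with some member
of $H$, is a dense set in $N'$. So $\Gamma$ meets $E$, and elementarity gives
$b,H'\in N'$.
\end{proof}

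\section{Model of $\ch$}

For $\xi\le\beta$, say that a filter $H$ of level $\xi$ \emph{accepts}
$h\subseteq P_\beta$ if $c\res\xi\in H$ for some bound $c\in P_\beta$ of $h$.

\begin{lem}\label{key}
Let $\alpha\le\beta\le\omega_2$, and let $M$ be a model containing $\alpha$ and
$\beta$. Let $h_0\in\Gen(M,P_\alpha)$, and let $p\in P_\beta\cap M$ with
$p\res\alpha\in h_0$. Then the following is forced. Whenever
$T_0,\dots,T_{m-1}$ are twins of levels at most $\alpha$ that accept $h_0$,
there is an $h\in\Gen(M,P_\beta)$ including $h_0\cup\{p\}$ that they all accept.
\end{lem}

For $\alpha=0$ this says that each $p\in P_\beta\cap M$ lies in a member of
$\Gen(M,P_\beta)$ with a bound. So the lemma for $\beta$ implies that $P_\beta$
is distributive.

\begin{proof}
We use induction on $\beta$; thus $P_\zeta$ is distributive for all
$\zeta<\beta$. We may assume $\alpha<\beta$. By lemma~\ref{twin}, each $T_i$
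extends to a twin of level $\alpha$ containing a bound of $h_0$, and whatever
the larger twin accepts is accepted by $T_i$. So we may also assume that every
$T_i$ has level $\alpha$ and $T_i\cap M=h_0$.

\smallskip\noindent\emph{Successor case.} By the induction hypothesis we may
assume $\beta=\alpha+1$. Each $M[T_i]$ is an elementary submodel of the $H_\chi$
of one and the same universe $V[G_\alpha]$. Since the $T_i$ agree on $M$ and are
generic over it, $\sigma_i(\tau[T_0])=\tau[T_i]$ defines an isomorphism
$\sigma_i:M[T_0]\to M[T_i]$. Lemma~\ref{fusion}, applied in $V[G_\alpha]$, gives
$e\in\Gen(M[T_0],\Q)$ containing $p(\alpha)[T_0]$ such that every $\sigma_i[e]$
has a bound. Put
\[
h=\{s\in P_\beta\cap M:s\res\alpha\in h_0,\ s(\alpha)[T_0]\in e\}.
\]
This filter is generic over $M$, and it lies in $V$ by distributivity of
$P_\alpha$. For each $i$ we have $\{s(\alpha)[T_i]:s\in h\}=\sigma_i[e]$. So
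there are a name $\dot q$ and a bound $a\in T_i$ of $h_0$ forcing that $\dot q$
extends $s(\alpha)$ for all $s\in h$. Then $(a,\dot q)$ witnesses that $T_i$
accepts $h$.

\smallskip\noindent\emph{Limit case.} In $V$, let
$\alpha=\beta_0<\beta_1<\cdots$ be cofinal in $M\cap\beta$, and let
$(D_k:k<\omega)$ list the dense subsets of $P_\beta$ in $M$. In $V[G_\alpha]$,
choose countable elementary substructures $N\in N'\in N''$ of
\[
(H_\chi^V,\in,T_0,\dots,T_{m-1}),
\]
where $N$ contains $M$ and $h_0$. This is possible because, by distributivity,
such substructures and their intersections with the $T_i$ lie in $V$. By
elementarity, each $T_i$ is generic over all three, $T_i\cap N'\in N''$, and the
tuple $\vec H_0=(T_i\cap N:i<m)$ is coherent over $N$ and belongs to $N'$.

\smallskip\noindent\emph{Construction of $h$.} We work in $V$. We shall declare
certain members of $N''\cap\bigcup_n\Gen(N',P_{\beta_n})$ to be \emph{nodes},
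beginning with the filters $T_i\cap N'$. The nodes are the possibilities for the
generic filter on $N'$ that must be provided for. There may be infinitely many,
but at any step they have only finitely many traces on $N$, and we \emph{treat}
just one node per step.

Starting with $p_0=p$, we define increasing sequences $(p_k)$ and $(h_k)$, and
tuples $\vec H_k$, so that at the beginning of step $k$:
\begin{enumerate}[label=(\roman*)]
\item $h_k\in\Gen(M,P_{\beta_k})\cap N$, $p_k\in P_\beta\cap M$ and
$p_k\res\beta_k\in h_k$;
\item $\vec H_k\in N'$ is coherent over $N$, and its entries have levels at most
$\beta_k$ and accept $h_k$;
\item $\Gamma\cap N$ is an entry of $\vec H_k$ for every node $\Gamma$ declared
so far.
\end{enumerate}

At step $k$, first use the genericity of $h_k$ to choose $p_{k+1}\ge p_k$ in
$D_k\cap M$ with $p_{k+1}\res\beta_k\in h_k$. Let $\xi_j$ be the levels of
$\vec H_k$. Let $B\in N$ be the set of sequences $(c_j\res\xi_j)_j$ such that
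the conditions $c_j\in P_{\beta_{k+1}}$ all bound a single member of
$\Gen(M,P_{\beta_{k+1}})$ including $h_k\cup\{p_{k+1}\res\beta_{k+1}\}$. By~(ii)
there is an $\vec s\in\vec H_k$ consisting of restrictions of bounds of $h_k$.
If a tuple of twins contains $\vec s$, its entries accept $h_k$, so it meets $B$
by the induction hypothesis for $\beta_{k+1}$. By proposition~\ref{basic}(b),
$\vec H_k$ meets $B$. Hence there is
\[
h_{k+1}\in\Gen(M,P_{\beta_{k+1}})\cap N,\qquad
h_{k+1}\supseteq h_k\cup\{p_{k+1}\res\beta_{k+1}\},
\]
that is accepted by every entry of $\vec H_k$.

Next take the first untreated node $\Gamma$ in a fixed enumeration of $N''$ of
type $\omega$. (If there is none, put $\vec H_{k+1}=\vec H_k$.) Its level is
some $\beta_n$ with $n\le k$. Since $\Gamma\cap N$ accepts $h_{k+1}$, there is a
bound $c\in N$ of $h_{k+1}$ with $c\res\beta_n\in\Gamma$. Apply
corollary~\ref{step} to $\vec H_k$, $\Gamma$ and $c\res\beta_{n+1}$, with
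$\zeta=\beta_{k+1}$. We obtain in $N'$ a filter
$H'\in\Gen(N,P_{\beta_{n+1}})$ containing $c\res\beta_{n+1}$, and a bound
$b_\Gamma$ of $H'$ with $b_\Gamma\res\beta_n\in\Gamma$, such that
$\vec H_{k+1}=\vec H_k\cat H'$ is coherent. Declare every member of
$N''\cap\Gen(N',P_{\beta_{n+1}})$ containing $b_\Gamma$ to be a node. This
completes the treatment of $\Gamma$. The new nodes all have trace $H'$ on $N$,
and $c$ witnesses that $H'$ accepts $h_{k+1}$. So (i)--(iii) persist.

Every node is eventually treated, since only finitely many precede it in the
enumeration. By (ii) and~(iii), every node of level $\beta_n$ includes $h_n$.
Let $h\in\Gen(M,P_\beta)$ be generated by the $p_k$. It contains $p$, and it
includes $h_0$ because every $p_k\res\alpha$ is in $h_0$.

\smallskip\noindent\emph{Each $T_i$ accepts $h$.} We define conditions
$q_n\in P_{\beta_n}$ with $q_{n+1}\res\beta_n=q_n$, such that $q_n$ is
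$(N'',P_{\beta_n})$-generic and forces that $\dot G_{\beta_n}\cap N'$ is a node.
Let $q_0\in T_i$ be a bound of $T_i\cap N''$. The rest of the recursion takes
place in $V$.

Suppose that $K\subseteq P_{\beta_n}$ is generic with $q_n\in K$, and let
$\Gamma$ be the node $K\cap N'$. Apply corollary~\ref{step} one model higher:
to the models $N'\in N''$, the one term tuple $(\Gamma)$, the filter
$K\cap N''$ and the condition $b_\Gamma$. This gives
$b\in P_{\beta_{n+1}}\cap N''$ with $b\res\beta_n\in K$, such that $b$ bounds a
member of $N''\cap\Gen(N',P_{\beta_{n+1}})$ containing $b_\Gamma$. In other
words, $b$ bounds a node. Fact~\ref{proper}(a), applied to $N''$, $q_n$ and a
name for $b$, yields $q_{n+1}$.

Let $q\in P_\beta$ be the union of the $q_n$. Each $q_n$ bounds $h_n$, so
$q\ge p_k\res\beta_n$ for all $n\ge k$. The support of $p_k$ lies in
$M\cap\beta$, and hence $q\ge p_k$. Thus $q$ bounds $h$, and
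$q\res\alpha=q_0\in T_i$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By corollary~\ref{onestep} and facts~\ref{proper} and~\ref{pic},
$P_{\omega_2}$ is proper and has the $\aleph_2$-cc. By lemma~\ref{key} it is
distributive, so $\ch$ holds in $V[G]$.

In $V[G]$, let $\mathcal H$ be as in $\pstarc$; we may assume it is nonempty.
Let $\I$ be the $P$-ideal of subsets of $\oone$ that are almost included in a
member of $\mathcal H$. It is a subset of $([\oone]^{\le\aleph_0})^V$, which has
size $\aleph_1$ in $V$. By the chain condition, $\I\in V[G_\xi]$ for some
$\xi<\omega_2$, and it is a $P$-ideal there. By corollary~\ref{onestep},
$V[G_{\xi+1}]$ contains a stationary set orthogonal to $\I$ or a club locally in
$\I$.

A stationary set orthogonal to $\I$ is orthogonal to $\mathcal H$, and it
remains stationary in $V[G]$ by fact~\ref{proper}(b). Suppose instead that $C$
is a club locally in $\I$. In $V[G]$, each nonzero limit $\delta<\oone$ has a
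$\gamma<\delta$ with $C\cap[\gamma,\delta)\in\mathcal H$. By pressing down, one
$\gamma$ serves for unboundedly many $\delta$. The club $C\setminus\gamma$ is
then locally in $\mathcal H$.
\end{proof}

\end{document}
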